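# A short proof of the classification of subalgebras of $\mathrm{Cend}_1$ and of irreducible subalgebras of $\mathrm{Cend}_N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Boyallian, Kac and Liberati that lists all subalgebras of $\mathrm{Cend}_1$ and identifies the irreducible ones. The same method classifies the irreducible subalgebras of $\mathrm{Cend}_N$ for every $N$ (Kolesnikov's theorem), using only linear algebra.

## 0. Introduction

Conformal algebras axiomatize the singular part of the operator product expansion of chiral fields [K1]. In their representation theory, the place of the matrix algebra is taken by the associative conformal algebra $\mathrm{Cend}_N$, acting on $\mathbb C[\partial]^N$.

By Burnside's theorem, $\mathrm{Mat}_N\mathbb C$ has no proper non-zero irreducible subalgebra. The algebra $\mathrm{Cend}_N$ has many: the conjugates of the current algebra $\mathrm{Cur}_N$ are irreducible, and so are the left ideals $\mathrm{Cend}_{N,P}$ with $\det P\ne0$. Kac [K2] conjectured that this list is complete.

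Boyallian, Kac and Liberati settled the case $N=1$ by finding *all* subalgebras of $\mathrm{Cend}_1$ [BKL, Theorem 2.2]. They also treated the subalgebras containing the identity matrix and, using the Lie structure theory of [DK], the finite ones. Kolesnikov [Ko1] proved the full conjecture; see [KL] for a recent application. His proof goes through a density theorem for subalgebras of the matrix Weyl algebra and then separates three cases, one of which uses the method of [BKL] for $N=1$.

Our first result is a short proof of the complete theorem for $N=1$ (Theorem 2.1). The proof in [BKL] rests on eight auxiliary statements, repeated division with remainder, and a nested analysis of cases. We keep its starting point: a subalgebra contains an element $p(x)q(\partial+x)$, products yield multiples of this element, and one should choose it of least degree. The simplification is that one triple product produces the multiples in all cases at once. After that, coprimality shows directly that the minimal element divides every other one.

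Next, we apply the same triple product to matrices and obtain an elementary proof of Kolesnikov's theorem (Theorem 3.1). It needs no Weyl algebra, density theorem or Lie theory, and not even the classical Burnside theorem. Both theorems are known; what is offered here is their proofs, which use no result of the papers cited.

Several other ideas are borrowed. Lowering a minimal rank by subtracting an eigenvalue comes from the elementary proofs of Burnside's theorem in [HR] and [LR]. Algebras stable under a locally nilpotent derivation are used in the unital case in [R] and [BKL, Section 5]. Giving $\lambda$ numerical values is a standard device, used systematically in [Ko2].

## 1. Products in $\mathrm{Cend}_N$

We follow the conventions of [BKL]. The conformal algebra $\mathrm{Cend}_N$ is $\mathrm{Mat}_N\mathbb C[\partial,x]$. Its $\lambda$-product and its action on $V=\mathbb C[\partial]^N$ are
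$$
\begin{aligned}
A(\partial,x)_\lambda A'(\partial,x)&=A(-\lambda,x+\lambda+\partial)\,A'(\lambda+\partial,x),\\
A(\partial,x)_\lambda v(\partial)&=A(-\lambda,\lambda+\partial+\alpha)\,v(\lambda+\partial),
\end{aligned}
$$
where $\alpha\in\mathbb C$ is fixed. A *subalgebra* is a $\mathbb C[\partial]$-submodule $S$ with $S_\lambda S\subseteq S[\lambda]$. It is *irreducible* if $0$ and $V$ are the only $\mathbb C[\partial]$-submodules $W\subseteq V$ with $S_\lambda W\subseteq W[\lambda]$.

Put $y=\partial+x$ and $t=\partial+\alpha$. We write elements of $\mathrm{Cend}_N$ as $a(y,x)=A(y-x,x)$, and elements of $V$ as columns $v(t)$. Then $\partial$ acts on $\mathrm{Cend}_N$ as multiplication by $y-x$, and the formulas above become
$$
a_\lambda b=a(y,y+\lambda)\,b(y+\lambda,x),\qquad a_\lambda v=a(t,t+\lambda)\,v(t+\lambda).\tag{1.1}
$$

*Remark 1.2.* Consider a polynomial with coefficients in a complex vector space. By interpolation, a subspace contains all its coefficients if and only if it contains all its values. In one variable, the values at infinitely many points suffice. We shall pass freely between coefficients and values. In particular, a translation-invariant space of polynomials in $t$ is stable under $d/dt$.

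**Lemma 1.3.** *Let $S$ be a subalgebra of $\mathrm{Cend}_N$ and $a_0,\dots,a_k\in S$. If each $z_i$ is of the form $y+\lambda_i$ or $x+\lambda_i$ with $\lambda_i\in\mathbb C$, then*
$$
a_0(y,z_1)\,a_1(z_1,z_2)\cdots a_k(z_k,x)\in S .
$$

*Proof.* If $z_i=y+\lambda_i$ for all $i$, this follows from (1.1) by induction on $k$. That product is therefore a polynomial in $\lambda_1,\dots,\lambda_k$ with coefficients in $S$. As $\partial S\subseteq S$, we may replace any $\lambda_i$ by $\lambda_i-\partial$, which turns $y+\lambda_i$ into $x+\lambda_i$. ∎

## 2. Subalgebras of $\mathrm{Cend}_1$

In this section we prove the theorem of Boyallian, Kac and Liberati.

**Theorem 2.1.** *a) The subalgebras of $\mathrm{Cend}_1$ are $\mathbb C[\partial]$ and*
$$
\mathbb C[\partial,x]\,p(x)\,q(\partial+x)=\mathbb C[\partial,x]\,p(x)\cap\mathbb C[\partial,x]\,q(\partial+x),\qquad p,q\in\mathbb C[x].
$$

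*b) The irreducible ones are $\mathbb C[\partial]$ and $\mathbb C[\partial,x]\,p(x)$ with $p\neq0$.*

The families with $q=1$ and with $p=1$ are listed separately in [BKL]. Call an element of $\mathrm{Cend}_1=\mathbb C[y,x]$ *split* if it is non-zero and of the form $q(y)p(x)$.

**Lemma 2.2.** *Let $S\ne0$ be a subalgebra of $\mathrm{Cend}_1$.*

*(a) $S$ contains a split element.*

*(b) If $S\not\subseteq\mathbb C[\partial]$, then $\mathbb C[y,x]f\subseteq S$ for every split $f\in S$.*

*Proof.* (a) Take $0\ne a\in S$. The leading coefficients in $\lambda$ of $a(y,y+\lambda)$ and of $a(y+\lambda,x)$ lie in $\mathbb C[y]$ and in $\mathbb C[x]$, respectively. Their product is the leading coefficient of $a_\lambda a$, so it lies in $S$.

(b) Let $f=q(y)p(x)$ and take $b\in S\setminus\mathbb C[\partial]$. Then $p(y)b(y,x)q(x)\notin\mathbb C[\partial]$, since degrees in $\mathbb C[\partial][x]$ add. Hence
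$$
\varphi(t)=p(t)\,b(t,t+\mu)\,q(t+\mu)
$$
is non-constant for some $\mu\in\mathbb C$. By Lemma 1.3, for all $\lambda\in\mathbb C$,
$$
f(y,y+\lambda)\;b(y+\lambda,y+\lambda+\mu)\;f(y+\lambda+\mu,x)=\varphi(y+\lambda)\,f\ \in S.\tag{2.3}
$$
The span of the translates of $\varphi$ contains all its derivatives, hence contains $t$. So $yf\in S$. This element is again split, so $y^kf\in S$ for all $k$. Finally, $\mathbb C[y,x]=\mathbb C[\partial,y]$. ∎

*Proof of Theorem 2.1.* (a) The listed spaces are subalgebras by (1.1). The displayed equality holds because a non-zero polynomial in $x$ and a non-zero polynomial in $y$ are coprime.

Let $S\neq0$ be a subalgebra, and let $f=q(y)p(x)$ be a split element of $S$ of least total degree. If $S\subseteq\mathbb C[\partial]$, then $f$ is a constant and $S=\mathbb C[\partial]$.

Otherwise, Lemma 2.2(b) gives $\mathbb C[y,x]f\subseteq S$. It also shows that
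$$
\{g\in\mathbb C[y]: g(y)p(x)\in S\}\qquad\text{and}\qquad\{h\in\mathbb C[x]: q(y)h(x)\in S\}
$$
are ideals. By minimality they are generated by $q(y)$ and $p(x)$. For any $b\in S$, Lemma 1.3 gives
$$
b(y,y+\lambda)\,q(y+\lambda)\cdot p(x)\in S[\lambda],\qquad q(y)\cdot p(x+\lambda)\,b(x+\lambda,x)\in S[\lambda].
$$
Thus $q(y)$ divides $b(y,y+\lambda)q(y+\lambda)$ in $\mathbb C[y,\lambda]$, and $p(x)$ divides $p(x+\lambda)b(x+\lambda,x)$ in $\mathbb C[x,\lambda]$. Substituting $\lambda=x-y$ and $\lambda=y-x$, respectively, we get
$$
q(y)\mid b(y,x)\,q(x),\qquad p(x)\mid p(y)\,b(y,x).
$$
By coprimality, $f$ divides $b$. Hence $S=\mathbb C[y,x]f$.

(b) The zero subalgebra is reducible. If $q$ is non-constant, then $\mathbb C[y,x]q(y)p(x)$ preserves the proper non-zero submodule $q(t)\mathbb C[t]$. Each remaining subalgebra contains some $p(x)\ne0$. For $v\neq0$, the leading coefficient in $\lambda$ of $p(x)_\lambda v=p(t+\lambda)v(t+\lambda)$ is a non-zero constant. So every non-zero submodule contains $1$ and equals $V$. ∎

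## 3. Irreducible subalgebras of $\mathrm{Cend}_N$

Put $\mathrm{Cur}_N=\mathrm{Mat}_N\mathbb C[\partial]$, and $\mathrm{Cend}_{N,P}=\mathrm{Cend}_N\,P(x)$ for $P\in\mathrm{Mat}_N\mathbb C[x]$. The next statement is Conjecture 5.1 of [BKL], first proved in [Ko1]. Our proof depends only on Section 1.

**Theorem 3.1.** *The irreducible subalgebras of $\mathrm{Cend}_N$ are*

1. *$\mathrm{Cend}_{N,P}$, with $\det P\ne0$;*
2. *$C(\partial+x)\,\mathrm{Cur}_N\,C(x)^{-1}$, with $C\in\mathrm{Mat}_N\mathbb C[x]$ and $\det C=1$.*

Let $S$ be an irreducible subalgebra. For $a_0,\dots,a_k\in S$ and $\gamma_0,\dots,\gamma_{k+1}\in\mathbb C$, Lemma 1.3 with $z_i=y+\gamma_i-\gamma_0$ provides $d\in S$ such that
$$
a_0(t+\gamma_0,t+\gamma_1)\cdots a_k(t+\gamma_k,t+\gamma_{k+1})=d(t+\gamma_0,t+\gamma_{k+1}).\tag{3.2}
$$

**Lemma 3.3.** *If $0\ne v\in V$, then the columns $b(t,t+\lambda)v(t+\lambda)$, with $b\in S$ and $\lambda\in\mathbb C$, generate $V$ over $\mathbb C[t]$.*

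*Proof.* By (3.2), their $\mathbb C[t]$-span is an $S$-submodule. If it were zero, $S$ would annihilate $\mathbb C[t]v$, and $t\,\mathbb C[t]v$ would be a proper non-zero $S$-submodule. ∎

The main step is the following matrix version of Lemma 2.2.

**Lemma 3.4.** *There are a non-zero polynomial column $u$ and a non-zero polynomial row $r$ such that $u(y)r(x)\in S$, and such that the unital subalgebra $B\subseteq\mathbb C[t]$ generated by*
$$
r(t+\lambda)\,b(t+\lambda,t+\mu)\,u(t+\mu)\qquad(b\in S,\ \lambda,\mu\in\mathbb C)
$$
*is either $\mathbb C$ or $\mathbb C[t]$.*

*Proof.* Every $a\in\mathrm{Cend}_N$ is a finite sum of terms (column in $y$)(row in $x$). In other words, $a=U(y)R(x)$ with polynomial matrices $U$ and $R$ of sizes $N\times m$ and $m\times N$. Choose $0\neq a\in S$ and such a factorization with $m$ as small as possible. The columns of $U$ are then linearly independent over $\mathbb C$, and so are the rows of $R$, since otherwise the sum could be shortened.

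Let $B$ be the unital subalgebra of $\mathrm{Mat}_m\mathbb C[t]$ generated over $\mathbb C$ by the matrices
$$
R(t+\lambda)\,b(t+\lambda,t+\mu)\,U(t+\mu)\qquad(b\in S,\ \lambda,\mu\in\mathbb C).\tag{3.5}
$$
It is translation-invariant, hence stable under $d/dt$. Moreover,
$$
U(y)\,\varphi(y)\,R(x)\in S\qquad\text{for all }\varphi\in B.\tag{3.6}
$$
Indeed, if $\varphi$ is a product of $k\geq0$ generators (3.5), this element equals
$$
a(y,y+\lambda_1)\,b_1(y+\lambda_1,y+\mu_1)\,a(y+\mu_1,y+\lambda_2)\cdots b_k(y+\lambda_k,y+\mu_k)\,a(y+\mu_k,x),
$$
and Lemma 1.3 applies.

*Every constant matrix $c\in B$ is scalar.* Let $\gamma$ be an eigenvalue of $c$. The element $U(y)(c-\gamma I)R(x)$ lies in $S$ by (3.6), and it has a factorization of inner size $\operatorname{rank}(c-\gamma I)<m$. So it is zero. The independence of the columns of $U$ and of the rows of $R$ gives $c=\gamma I$.

*Either $B=\mathbb CI$, or $B=\mathbb C[s]$ with $s=tI+c$ and $c\in\mathrm{Mat}_m\mathbb C$.* By differentiation, the leading coefficient of any non-zero element of $B$ lies in $B$, so it is scalar. If $B\ne\mathbb CI$, then $B$ has a non-constant element. Differentiating it down to degree one and rescaling, we obtain $s=tI+c\in B$. The degree of any element of $B$ of degree $n$ can now be lowered by subtracting a scalar multiple of $s^n$. Hence $B=\mathbb C[s]$.

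*Finally, $m=1$.* In both cases every element of $B$ is a polynomial in $t$ and one constant matrix $c$ (take $c=0$ in the first case). Let $\xi\in\mathbb C^m$ be an eigenvector of $c$. If $m>1$, there is a constant row $\eta\ne0$ with $\eta\xi=0$, and then $\eta B\xi=0$. In particular,
$$
\eta R(t)\cdot b(t,t+\mu)\,U(t+\mu)\xi=0\qquad\text{for all }b\in S,\ \mu\in\mathbb C.
$$
Since $U\xi\ne0$, Lemma 3.3 shows that the non-zero row $\eta R$ annihilates $V$, which is impossible. So $m=1$, and we take $u=U$, $r=R$. ∎

*Proof of Theorem 3.1.* Take $u$, $r$ and $B$ from Lemma 3.4, and define a space of columns and a space of rows by
$$
\mathcal E=\operatorname{span}_{\mathbb C}\{b(t,t+\lambda)u(t+\lambda)\},\qquad
\mathcal F=\operatorname{span}_{\mathbb C}\{r(t+\lambda)b(t+\lambda,t)\},
$$
where $b\in S$ and $\lambda\in\mathbb C$. For $e\in\mathcal E$, $f\in\mathcal F$, $b\in S$ and $\lambda\in\mathbb C$ we have:

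- (i) $e(y)f(x)\in S$;
- (ii) $b(t,t+\lambda)e(t+\lambda)\in\mathcal E$ and $f(t+\lambda)b(t+\lambda,t)\in\mathcal F$;
- (iii) $f(t)e(t)\in B$;
- (iv) $\mathcal EB\subseteq\mathcal E$ and $B\mathcal F\subseteq\mathcal F$.

It suffices to check these on the spanning elements of $\mathcal E$ and $\mathcal F$ and on the generators of $B$. Put $a=u(y)r(x)\in S$. The product in (i) has the form
$$
b_1(y,y+\lambda)\,a(y+\lambda,x+\mu)\,b_2(x+\mu,x),
$$
so it lies in $S$ by Lemma 1.3. Statements (ii) and (iii) follow from (3.2). So does (iv), once the adjacent factors $u(t+\lambda)r(t+\mu)$ are written as $a(t+\lambda,t+\mu)$.

By Lemma 3.3, $\mathcal E$ generates $V$ over $\mathbb C[t]$. Also, $\mathcal F$ annihilates no non-zero $v\in V$: otherwise a shift of $t$ would give $r(t)b(t,t+\lambda)v(t+\lambda)=0$ for all $b$ and $\lambda$, contrary to Lemma 3.3. Hence $\mathcal F$ contains $N$ rows that are linearly independent over $\mathbb C(t)$.

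*Case $B=\mathbb C[t]$.* By (iv), $\mathcal E=V$, and $\mathcal F$ is a $\mathbb C[t]$-module, necessarily free of rank $N$. Let the rows of $P$ be a basis of $\mathcal F$. Then $\det P\neq0$, and (i) gives $\mathrm{Cend}_{N,P}\subseteq S$.

Conversely, let $b\in S$. By (ii),
$$
P(t+\lambda)\,b(t+\lambda,t)\in\mathrm{Mat}_N\mathbb C[\lambda,t]\;P(t),
$$
that is, $P(y)b(y,x)\in\mathrm{Mat}_N\mathbb C[y,x]\,P(x)$. Therefore $b(\gamma,x)\in\mathrm{Mat}_N\mathbb C[x]\,P(x)$ for each of the infinitely many $\gamma\in\mathbb C$ with $\det P(\gamma)\ne0$. By Remark 1.2, $b\in\mathrm{Cend}_{N,P}$.

*Case $B=\mathbb C$.* Let $\Phi$ be an $N\times N$ matrix with rows in $\mathcal F$ and $\det\Phi\ne0$. By (iii), the map $e\mapsto\Phi e$ embeds $\mathcal E$ in $\mathbb C^N$. As $\mathcal E$ generates $V$, a $\mathbb C$-basis of $\mathcal E$ has $N$ elements and is a $\mathbb C[t]$-basis of $V$. Let $C(t)$ be the matrix with these columns, scaled so that $\det C=1$.

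The matrix $\Phi C$ is constant and invertible, so the rows of $C^{-1}=(\Phi C)^{-1}\Phi$ lie in $\mathcal F$. By (i), $C(y)E_{ij}C(x)^{-1}\in S$ for all matrix units $E_{ij}$. Hence $C(y)\,\mathrm{Cur}_N\,C(x)^{-1}\subseteq S$.

Conversely, let $b\in S$. By (ii), the polynomial matrix $C(t)^{-1}b(t,t+\lambda)C(t+\lambda)$ does not depend on $t$. This says that $C(y)^{-1}b(y,x)C(x)\in\mathrm{Cur}_N$.

It remains to check that the listed subalgebras are irreducible. Let $\det P\ne0$ and $0\ne v\in V$, and choose $j$ such that the $j$-th entry of $Pv$ is non-zero. The leading coefficient in $\lambda$ of
$$
(E_{ij}P(x))_\lambda v=E_{ij}P(t+\lambda)v(t+\lambda)
$$
is a non-zero constant multiple of the $i$-th standard basis vector. So $v$ generates $V$ under $\mathrm{Cend}_{N,P}$. With $P=I$, the same computation applies to $\mathrm{Cur}_N$. Conjugation by $C$ corresponds to the change of basis $v\mapsto C(t)v$, which preserves irreducibility. ∎

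**Corollary 3.7** (cf. [BKL, Theorems 5.2 and 5.3]). *An irreducible subalgebra of $\mathrm{Cend}_N$ of finite rank over $\mathbb C[\partial]$ is a conjugate of $\mathrm{Cur}_N$. An irreducible subalgebra containing the identity matrix is $\mathrm{Cend}_N$ or a conjugate of $\mathrm{Cur}_N$.*

*Proof.* For $\det P\neq0$, the algebra $\mathrm{Cend}_{N,P}$ has infinite rank. If it contains $I$, then it contains $aI$ for every $a\in\mathrm{Cend}_N$. ∎

*Remark 3.8.* The second statement needs the words "a conjugate of", which are absent from Theorem 5.3 in the arXiv version of [BKL]. For $N=2$ and $C(x)=I+xE_{12}$, we have $C(y)^{-1}C(x)=I-\partial E_{12}\in\mathrm{Cur}_2$. So the finite irreducible subalgebra $C(y)\,\mathrm{Cur}_2\,C(x)^{-1}$ contains $I$. It also contains $C(y)E_{11}C(x)^{-1}=E_{11}-xE_{12}$, which is not in $\mathrm{Cur}_2$.
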